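# Small ball estimates for log-concave measures: every norm and every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizeul proved that an isotropic log-concave vector in $\mathbb R^n$ satisfies $\mathbb P(|X-y|^2\le\varepsilon n)\le\varepsilon^{c_0n}$ for $\varepsilon<c_0$. We extend this to every norm, every covariance and every radius below the mean. The exponent is the square of the one given by a direct application of the KLS theorem. For the Euclidean norm we obtain explicit bounds that improve the best known exponential rate at every radius.

## 1. Introduction

Throughout, $X$ is a random vector in $\mathbb R^n$ with a log-concave density and covariance matrix $\Sigma$. The Euclidean norm is $|\cdot|$, and $c,C,C_0$ denote positive universal constants. We write
$$F(r)=r-1-\log r,\qquad\text{so that}\qquad e^{-F(r)}=re^{1-r}.$$

### Previous results

**Euclidean balls.** Improving on Paouris and on Lee and Vempala, Bizeul [3] proved that for isotropic $X$,
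$$\mathbb P(|X-y|^2\le\varepsilon n)\le\varepsilon^{c_0n}\qquad(y\in\mathbb R^n,\ 0<\varepsilon<c_0).\tag{1}$$
This is equivalent to the slicing theorem of Klartag and Lehec [13]. Two stronger estimates are now known.

First, the sharp entropy bound of OpenAI [18] implies that an isotropic log-concave density is at most $1$. Hence
$$\mathbb P(|X-y|\le r\sqrt n)\le \operatorname{Vol}(r\sqrt nB_2^n)\le(\sqrt{2\pi e}\,r)^n.\tag{2}$$
Second, put $d=(\operatorname{Tr}\Sigma)^2/\operatorname{Tr}(\Sigma^2)$. Brazitikos and Milman [5] proved that for $0<r<1$,
$$\mathbb P\big(|X-\mathbb EX|\le r\sqrt{\operatorname{Tr}\Sigma}\big)\le\exp\Big(-\frac d8\,(1-r^2+r^2\log r^2)\Big).\tag{3}$$

**General norms.** For a norm $\|\cdot\|$ with dual norm $\|\cdot\|_*$, put
$$m=\min_b\mathbb E\|X-b\|,\qquad \sigma^2=\sup_{\|\theta\|_*\le1}\operatorname{Var}\langle X,\theta\rangle,\qquad k=\frac{m^2}{\sigma^2}.$$
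If $X$ is symmetric then $m=\mathbb E\|X\|$. If $X$ is centered then $\frac12\mathbb E\|X\|\le m\le\mathbb E\|X\|$.

For Gaussian vectors, small ball estimates with exponent $ck$ are due to Latała and Oleszkiewicz [15], and were refined by Paouris and Valettas [20]. For general log-concave vectors, Latała [14] proved a bound linear in the radius. The recently proved KLS conjecture [2, 4] gives exponential concentration, and therefore
$$\mathbb P(\|X-y\|\le rm)\le C\exp\big(-c(1-r)\sqrt k\big).\tag{4}$$
To my knowledge, $\sqrt k$ was the best dimension-free exponent available for general norms.

### New results

**Theorem 1 (all norms).** *For every log-concave $X$, every norm, every $y\in\mathbb R^n$ and every $0<r<1$:*

*(a)* $\ \mathbb P(\|X-y\|\le rm)\le\exp\big(-c(1-r)^2k\big)$.

*(b)* $\ \mathbb P(\|X-y\|\le rm)\le(re^{1-r})^{ck}$.

For isotropic $X$ and the Euclidean norm, $\sigma=1$ and $m\ge c\sqrt n$, so (b) contains (1). Gaussian vectors show that the order of the exponent cannot be improved in general.

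As an example, let $X$ be isotropic and take the $\ell_1$ norm. Then $\mathbb P(\|X-y\|_1\le(1-\delta)m)\le e^{-c\delta^2n}$. Here (4) gives only $Ce^{-c\delta\sqrt n}$, and the bound on the density gives nothing for small $\delta$.

**Theorem 2 (Euclidean norm).** *Let $y\in\mathbb R^n$ and $0<r<1$.*

*(a) For every log-concave $X$,*
$$\mathbb P\big(|X-y|\le r\sqrt{\operatorname{Tr}\Sigma}\big)\le(re^{1-r})^{d/2}.$$
*The factor $1/2$ in the exponent is optimal. In particular, for isotropic $X$ and all $s>0$,*
$$\mathbb P(|X-y|\le\sqrt n-s)\le e^{-s^2/4}.$$

*(b) If $X$ is isotropic and $\rho=r\sqrt{2\pi/e}<1$, then $\mathbb P(|X-y|\le r\sqrt n)\le(\rho e^{1-\rho})^n$.*

Part (a) allows any center, and it is strictly stronger than (3) for every $r$, because
$$\frac{F(r)}2=\int_r^1\frac{1-t}{2t}\,dt>\frac{(1-r)^2}4>\int_r^1\frac{t\log(1/t)}2\,dt=\frac{1-r^2+r^2\log r^2}8 .$$
Part (b) improves the right side of (2) by the factor $e^{-\rho n}$. For isotropic $X$, the resulting bounds $e^{-nI}$ have the following rates $I$.

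| $r$ | 0.1 | 0.25 | 0.5 | 0.75 |
|---|---|---|---|---|
| best of (2) and (3) | 0.884 | 0.096 | 0.050 | 0.014 |
| Theorem 2 | 1.036 | 0.347 | 0.097 | 0.019 |

We do not claim that these rates are optimal for a fixed $r$.

Theorem 1 comes from a statement about arbitrary convex sets.

**Theorem 3.** *Let $X$ be log-concave, let $K$ be convex with $\mathbb P(X\in K)>0$, and put $b_K=\mathbb E[X\mid X\in K]$. Then*
$$\mathbb E\operatorname{dist}(X-\mathbb EX+b_K,\,K)^2\le C_0\,\|\Sigma\|_{op}\,\log\frac1{\mathbb P(X\in K)}.$$

Without the translation this is false, as one sees from an exponential variable and $K=[p,\infty)$ with $p$ large. Theorem 3 says that translation is the only obstruction. It gives Gaussian lower tails for convex functions.

**Corollary 4.** *Let $f$ be convex, Lipschitz and nonconstant. Suppose that $b\mapsto\mathbb Ef(X-b)$ attains its minimum $m$ at $b_0$, and put $v=\mathbb E|\Sigma^{1/2}\nabla f(X-b_0)|^2$. Then for all $y\in\mathbb R^n$ and $t>0$,*
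$$\mathbb P\big(f(X-y)\le m-t\big)\le\exp\big(-t^2/(C_0v)\big).$$

### Method

To prove Theorem 3, one would like to apply KLS to the tilted measures $e^{-\lambda f}d\mu$, where $\mu$ is the law of $X$ and $f=\operatorname{dist}(\cdot,K)$. Their covariance can be large, however. We add a Gaussian factor, chosen by a min–max principle, which keeps the covariance bounded for every $\lambda$. The slicing theorem shows that this factor costs only $O(\log(1/\mu(K)))$.

Several ideas are borrowed. Deterministic Gaussian tilts are used in [5]. The combination of optimal transport with Cheeger's inequality in Lemma 7 follows Cordero-Erausquin [8]. The tensorization step is in the spirit of Gozlan [12]. The use of the (B)-inequality to reach small radii is from [15].

## 2. Results used

We use the following five theorems without proof. All except (S) rest on preprints from 2026.

**(KLS)** [2, 4] There is a universal $\kappa$ such that, for every log-concave $\nu$ with $\operatorname{Cov}\nu\preceq LI$ and every Lipschitz $g$,
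$$\mathbb E_\nu|g-\mathbb E_\nu g|\le\kappa\sqrt L\;\mathbb E_\nu|\nabla g|.$$
This is the Cheeger form of the theorem. It is equivalent to the Poincaré form by results of Buser and Ledoux; see [17]. For the history, including the work of Song and Zhang, see [4].

**(S)** [13, 3] There is a universal $S\ge1$ such that every log-concave density on $\mathbb R^\ell$ with covariance $A$ is bounded by $S^\ell(\det A)^{-1/2}$.

**(B)** [19, 21] If $Y$ is symmetric and log-concave, then $t\mapsto\log\mathbb P(\|Y\|\le e^t)$ is concave for every norm.

**(M)** [16, Lemma 2.2 and Theorem 2.5]; see also Chen and Klartag [7]. Let $\mu=e^{-V}1_\Omega\,dx$ be isotropic, where $\Omega$ is bounded, open and convex, and $V$ is smooth and convex near $\overline\Omega$. There is a smooth convex $\varphi$ with bounded Hessian such that $\nabla\varphi:\mathbb R^n\to\Omega$ is a diffeomorphism pushing $e^{-\varphi}dx$ to $\mu$. For every symmetric matrix $B$,
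$$\int\operatorname{Tr}(B\,\nabla^2\varphi\,B\,\nabla^2\varphi)\,e^{-\varphi}\le2\operatorname{Tr}(B^2).$$

**(E)** [18] The differential entropy of a log-concave $X$ satisfies $h(X)\ge n+\frac12\log\det\Sigma$.

Theorem 3, Corollary 4 and Theorem 1(a) use (KLS) and (S). Theorem 1(b) also uses (B). Theorem 2(a) uses only (M), and Theorem 2(b) uses only (E).

**Transport.** Call a potential $W$ *regular* if it is smooth and $\alpha I\preceq\nabla^2W\preceq\beta I$ for some $0<\alpha\le\beta$. The probability measure proportional to $e^{-W}$ is then also called regular. Every log-concave density $g$ is a limit of regular densities $g_j$, in the sense that
$$\int(1+|x|^2)\,|g_j-g|\to0.\tag{5}$$
To obtain $g_j$, convolve with a narrow Gaussian, multiply by a wide Gaussian, and normalize.

Let $\nu\propto e^{-W}$ and $\nu'\propto e^{-W'}$ be regular. The Brenier map $T$ from $\nu$ to $\nu'$ is a smooth diffeomorphism. Its derivative $DT$ is symmetric, with eigenvalues in a compact subset of $(0,\infty)$ [6, 9]. The change of variables formula and integration by parts give
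$$\log\int e^{-W'}-\log\int e^{-W}=\mathbb E_\nu\big[W-W'\circ T+\log\det DT\big],\tag{6}$$
$$\mathbb E_\nu\langle\nabla W(x),T(x)-x\rangle=\mathbb E_\nu\operatorname{Tr}(DT-I).\tag{7}$$

Standard facts about log-concave measures can be found in [1].

## 3. Proof of Theorem 2

**Lemma 5.** *Let $X\sim\mu$ be regular and centered. There is a field $\tau$ of positive semidefinite matrices such that $\mathbb E\operatorname{Tr}(\tau(X)^2)\le2\operatorname{Tr}(\Sigma^2)$ and*
$$\mathbb E\langle X,u(X)\rangle=\mathbb E\operatorname{Tr}\big(\tau(X)Du(X)\big)$$
*for every smooth Lipschitz $u:\mathbb R^n\to\mathbb R^n$. In particular, $\mathbb E\operatorname{Tr}\tau(X)=\operatorname{Tr}\Sigma$.*

*Proof.* We use Fathi's Stein kernel [10]. Let $\mu_R$ be $\mu$ conditioned on the open ball of radius $R$, with mean $a_R$ and covariance $\Sigma_R$. Apply (M) to the isotropic image of $\mu_R$. On the ball, define
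$$\tau_R\big(a_R+\Sigma_R^{1/2}\nabla\varphi\big)=\Sigma_R^{1/2}\,\nabla^2\varphi\,\Sigma_R^{1/2},$$
and put $\tau_R=0$ outside it. Integration by parts against $e^{-\varphi}$, and (M) with $B=\Sigma_R$, give
$$\int\langle x-a_R,u\rangle\,d\mu_R=\int\operatorname{Tr}(\tau_RDu)\,d\mu_R,\qquad\int\operatorname{Tr}(\tau_R^2)\,d\mu_R\le2\operatorname{Tr}(\Sigma_R^2).$$
Let $\tau$ be a weak limit point of $\tau_R$ in $L^2(\mu)$ as $R\to\infty$. Positivity, the identity and the norm bound all pass to the limit. ∎

By (5) and translation, we may assume that $X$ is centered with regular density $e^{-V}$. For $\lambda>0$, let $T$ be the Brenier map from the law of $X$ to $\nu\propto e^{-V(x)-\lambda|x-y|^2/2}$. By convexity and (7),
$$\mathbb E[V(TX)-V(X)]\ge\mathbb E\operatorname{Tr}(DT-I).$$
Markov's inequality and (6) therefore give, for every $R>0$,
$$\log\mathbb P(|X-y|\le R)\le\frac\lambda2\big(R^2-\mathbb E|TX-y|^2\big)-\mathbb E\big[\operatorname{Tr}DT-n-\log\det DT\big].\tag{8}$$

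**Part (a).** Take $R=r\sqrt{\operatorname{Tr}\Sigma}$ and $\lambda=s/r$, with $s>0$ to be chosen. Expanding $\mathbb E|TX-y-rX|^2\ge0$ and using Lemma 5,
$$\mathbb E|TX-y|^2\ge2r\,\mathbb E\operatorname{Tr}(\tau DT)-r^2\operatorname{Tr}\Sigma .$$
So the right side of (8) is at most
$$sr\operatorname{Tr}\Sigma-\mathbb E\big[\operatorname{Tr}((I+s\tau)DT)-n-\log\det DT\big]\le sr\operatorname{Tr}\Sigma-\mathbb E\log\det(I+s\tau).\tag{9}$$
Here we used $\operatorname{Tr}(AB)-n\ge\log\det(AB)$ for positive definite $A$ and $B$.

Let $t_1,\dots,t_n\ge0$ be the eigenvalues of $\tau(X)$. The measure $(\operatorname{Tr}\Sigma)^{-1}\,\mathbb E\sum_it_i\delta_{t_i}$ is a probability measure, and its mean is at most $\beta=2\operatorname{Tr}(\Sigma^2)/\operatorname{Tr}\Sigma$. The function
$$t\mapsto \frac{\log(1+st)}t=\int_0^s\frac{da}{1+at}$$
is convex and decreasing. By Jensen's inequality,
$$\mathbb E\log\det(I+s\tau)\ge\frac{\operatorname{Tr}\Sigma}\beta\log(1+s\beta)=\frac d2\log(1+s\beta).$$
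Choose $s$ with $1+s\beta=1/r$. Then (9) is at most $\frac d2(1-r+\log r)$, as claimed.

For optimality, let $X$ have independent centered exponential coordinates of variance $1$. Then $\operatorname{Var}(X_1^2)=8$, so $|X|-\sqrt n$ converges in law to $N(0,2)$. Suppose (a) held with $\gamma d$ in place of $d/2$. Taking $r=1-s/\sqrt n$ and $n\to\infty$ would give $\mathbb P(N(0,2)\le-s)\le e^{-\gamma s^2/2}$ for all $s>0$. This forces $\gamma\le1/2$.

**Part (b).** Put $N=\frac e{2\pi}(\det\Sigma)^{1/n}$ and $R=\rho\sqrt{nN}$. When $\Sigma=I$, we have $R=r\sqrt n$. Define $w>0$ by
$$n\log w=\mathbb E\log\det DT=h(\nu)-h(X).$$
The AM–GM and Jensen inequalities give $\mathbb E\operatorname{Tr}DT\ge nw$. Gaussians maximize entropy for a given second moment, so (E) gives
$$\mathbb E|TX-y|^2\ge\frac{n}{2\pi e}\,e^{2h(\nu)/n}\ge nNw^2.$$
The right side of (8) is therefore at most
$$-n\Big[F(w)+\frac{\lambda N}2(w^2-\rho^2)\Big].$$
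Choose $\lambda N=(1-\rho)/\rho^2$. The bracket is convex in $w$ and its derivative vanishes at $w=\rho$. Hence it is at least $F(\rho)$. ∎

## 4. Proof of Theorem 3

Fix the universal constants
$$L=(32\pi eS^2)^2,\qquad\Gamma=\kappa\sqrt{\pi L/2},\qquad C_0=20\,\Gamma^2.$$
For a matrix $Q\succeq0$, write $q_Q(x)=\frac12\langle Qx,x\rangle$.

### 4.1 The cost of a Gaussian factor

**Lemma 6.** *Let $X\sim\mu$ be log-concave with $\Sigma\preceq I$, and let $K$ be convex with $\mu(K)=e^{-p}>0$. For every $Q\succeq0$,*
$$\sup_z\ \log\int_Ke^{-q_Q(x-z)}\,d\mu(x)+\frac L2\operatorname{Tr}Q\ \ge\ -5p.$$

*Proof.* Let $Y$ have law $\mu$ conditioned on $K$. It is log-concave. Let $A$ be its covariance, put $Y_0=Y-\mathbb EY$, and let
$$M=\sup_z\mathbb Ee^{-q_Q(Y_0-z)}.$$
We must show that $\log M\ge-\frac L2\operatorname{Tr}Q-4p$.

Let $a_1,\dots,a_\ell$ be the eigenvalues of $A$ that exceed $L$. If there are none, take $z=0$ and use Jensen's inequality. Otherwise, let $U$ be the span of the corresponding eigenvectors and $P$ the orthogonal projection onto $U$.

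*Step 1: $\sum_i\log a_i\le4p$.* Let $g$ and $g_K$ be the densities of $PX$ and $PY$ on $U$. Both are log-concave, and $g_K\le e^pg$ almost everywhere. Integrating $\sqrt{g(x)g(x_0)}\le g(\frac{x+x_0}2)$ in $x$ and optimizing over $x_0$ gives $\int\sqrt g\le2^\ell\|g\|_\infty^{-1/2}$. Hence
$$1=\int g_K\le\big(e^p\|g_K\|_\infty\big)^{1/2}\int\sqrt g\le2^\ell\Big(\frac{e^p\|g_K\|_\infty}{\|g\|_\infty}\Big)^{1/2}.$$
Since $\operatorname{Cov}(PX)\preceq I$, we have $\|g\|_\infty\ge e^{-h(PX)}\ge(2\pi e)^{-\ell/2}$. By (S), $\|g_K\|_\infty\le S^\ell\prod_i a_i^{-1/2}$. Therefore
$$\prod_ia_i\le e^{2p}(32\pi eS^2)^\ell=e^{2p}L^{\ell/2}\le e^{2p}\prod_ia_i^{1/2},$$
which proves the claim.

*Step 2: averaging over $z$.* Let $G$ be a standard Gaussian vector in $U$, independent of $Y$, with density $\gamma$. Let $w$ be the centered Gaussian density on $U$ with covariance $A|_U+I$. This is also the covariance of $PY_0+G$. Substituting $z=PY_0+G$,
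$$M\ge\int_U\mathbb Ee^{-q_Q(Y_0-z)}\,w(z)\,dz=\mathbb E\Big[e^{-q_Q(Y_0-PY_0-G)}\,\frac{w(PY_0+G)}{\gamma(G)}\Big].$$
The vector $Y_0-PY_0-G$ is centered and has covariance at most $LI$. By Jensen's inequality,
$$\log M\ge-\frac L2\operatorname{Tr}Q-\frac12\sum_i\log(1+a_i).$$
Since $1+a_i\le a_i^2$, Step 1 finishes the proof. ∎

### 4.2 Tilts with bounded covariance

In this subsection, $\mu=e^{-V}dx$ is a regular probability measure with $\operatorname{Cov}\mu\preceq I$. The function $f\ge0$ is smooth, convex and $1$-Lipschitz, has bounded Hessian, and tends to $\infty$ at infinity.

For $\lambda\ge0$, $Q\succeq0$ and $b,z\in\mathbb R^n$, set
$$W(x)=V(x)+\lambda f(x+b)+q_Q(x-z),$$
$$\Phi(\lambda,Q,b,z)=\log\int e^{-W},\qquad\Psi(\lambda,Q)=\sup_{b,z}\Phi(\lambda,Q,b,z).$$
The potential $W$ is regular, and we call $\nu\propto e^{-W}$ the *associated measure*. We say that $(\lambda,Q,b,z)$ is *balanced* if
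$$\mathbb E_\nu\nabla f(x+b)=0\qquad\text{and}\qquad\mathbb E_\nu\, Q(x-z)=0.$$
If $\lambda>0$, every maximizer $(b,z)$ of $\Phi(\lambda,Q,\cdot,\cdot)$ is balanced, because the gradient vanishes there.

**Lemma 7.**

*(i) Fix $\lambda>0$ and $Q$. The measures associated with any two maximizers are translates of each other.*

*(ii) Suppose that $(\lambda,Q,b,z)$ is balanced and that its associated measure satisfies $\operatorname{Cov}\nu\preceq LI$. If $|\delta|\le1/(4\Gamma)$ and $\lambda+\delta\ge0$, then*
$$\Psi(\lambda+\delta,Q)\le\Phi(\lambda,Q,b,z)-\delta\,\mathbb E_\nu f(x+b)+\Gamma^2\delta^2.$$

*Proof.* Let $(\lambda,Q,b,z)$ be balanced. Let $W'$, $\Phi'$ and $\nu'$ correspond to $(\lambda+\delta,Q,b',z')$, where $\lambda+\delta\ge0$ and $b',z'$ are arbitrary. Write the Brenier map from $\nu$ to $\nu'$ as $T(x)=x+u(x)$.

Bound each of the three convex terms of $W'(T(x))$ below by a tangent plane. This gives
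$$\begin{aligned}W'(T(x))\ge{}&W(x)+\delta f(x+b)+\langle\nabla W(x),u\rangle+\delta\langle\nabla f(x+b),u\rangle\\&+(\lambda+\delta)\langle\nabla f(x+b),b'-b\rangle+\langle Q(x-z),z-z'\rangle.\end{aligned}$$
By balance, the second line has $\nu$-mean zero. Also by balance, and because $|\nabla f|\le1$,
$$|\mathbb E_\nu\langle\nabla f(x+b),u\rangle|\le\mathbb E_\nu|u-\mathbb E_\nu u|.$$

Put $\omega(t)=t^2/(2(1+t))$. For $a>-1$ we have
$$a-\log(1+a)=a^2\int_0^1\frac{s\,ds}{1+sa}\ge\frac{a^2}{2(1+|a|)}.$$
Summing over the eigenvalues of $Du$ gives $\operatorname{Tr}Du-\log\det(I+Du)\ge\omega(\|Du\|_{HS})$. Now (6) and (7) yield
$$\Phi'\le\Phi-\delta\,\mathbb E_\nu f(x+b)+|\delta|\,\mathbb E_\nu|u-\mathbb E_\nu u|-\mathbb E_\nu\,\omega(\|Du\|_{HS}).\tag{10}$$

For (i), apply (10) with $\delta=0$ to two maximizers. Since $\Phi'=\Phi$, we get $Du\equiv0$. So $T$ is a translation.

For (ii), apply (KLS) to $\langle u,\theta\rangle$ and average over a standard Gaussian vector $\theta$. This gives
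$$\mathbb E_\nu|u-\mathbb E_\nu u|\le\Gamma\,\mathbb E_\nu\|Du\|_{HS}.$$
Since $\omega(t)\ge\frac14\min(t^2,t)$, we have $at-\omega(t)\le a^2$ for all $t\ge0$ and $0\le a\le\frac14$. Use this in (10) with $a=\Gamma|\delta|$, and take the supremum over $b'$ and $z'$. ∎

Now fix $\eta>0$ and define
$$\Theta(\lambda)=\inf_{Q\succeq\eta I}\Big[\Psi(\lambda,Q)+\frac L2\operatorname{Tr}Q\Big].$$
Jensen's inequality, with $b=0$ and $z$ equal to the mean of $\mu$, gives
$$\Psi(\lambda,Q)\ge-\lambda\int f\,d\mu-\frac12\operatorname{Tr}Q.\tag{11}$$

**Lemma 8.** *Let $\lambda>0$. The infimum defining $\Theta(\lambda)$ is attained at some $Q_*$. The function $\Phi(\lambda,Q_*,\cdot,\cdot)$ has a maximizer, and the associated measure has covariance at most $LI$.*

*Proof.* The function $\Psi(\lambda,\cdot)$ is a supremum of continuous functions, so it is lower semicontinuous. By (11) and $L>1$, the expression being minimized tends to $\infty$ with $\operatorname{Tr}Q$. Hence $Q_*$ exists.

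For every $Q\succeq\eta I$,
$$e^{\Phi(\lambda,Q,b,z)}\le\int e^{-\lambda f(x+b)-\eta|x-z|^2/2}\,d\mu(x).$$
The right side tends to $0$ as $|b|+|z|\to\infty$. Together with (11), this shows that maximizers exist, and that they stay bounded when $Q$ stays bounded.

Fix a unit vector $\theta$. For $t>0$, put $Q_t=Q_*+t\,\theta\otimes\theta$. Let $(b_t,z_t)$ be a maximizer for $Q_t$, with associated measure $\nu_t$. Then
$$\begin{aligned}\Psi(\lambda,Q_*)\ge\Phi(\lambda,Q_*,b_t,z_t)&=\Psi(\lambda,Q_t)+\log\mathbb E_{\nu_t}e^{t\langle x-z_t,\theta\rangle^2/2}\\&\ge\Psi(\lambda,Q_t)+\frac t2\operatorname{Var}_{\nu_t}\langle x,\theta\rangle.\end{aligned}$$
Minimality of $Q_*$ gives $\Psi(\lambda,Q_*)\le\Psi(\lambda,Q_t)+Lt/2$. Hence $\operatorname{Var}_{\nu_t}\langle x,\theta\rangle\le L$.

Let $t\to0$ along a sequence for which $(b_t,z_t)$ converges. By continuity of $\Phi$, the limit is a maximizer for $Q_*$. By dominated convergence, its associated measure has variance at most $L$ in the direction $\theta$. By Lemma 7(i), all maximizers for $Q_*$ give the same covariance. Since $\theta$ was arbitrary, the lemma follows. ∎

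**Lemma 9.** *Suppose that $f\le\varepsilon$ on a convex set $K$ with $\mu(K)=e^{-p}>0$. Then*
$$m_f:=\min_b\int f(x+b)\,d\mu(x)\le\varepsilon+\sqrt{C_0p}.$$

*Proof.* Fix $\lambda>0$, and an integer $N$ so large that $\delta=\lambda/N\le1/(4\Gamma)$. Write $\Theta_j=\Theta(j\delta)$.

For $j\ge1$, apply Lemma 8 at $j\delta$. Use the resulting $Q_*$ as a competitor at $(j\pm1)\delta$, and apply Lemma 7(ii) with $\pm\delta$. When we add the two inequalities, the linear terms cancel:
$$\Theta_{j+1}-2\Theta_j+\Theta_{j-1}\le2\Gamma^2\delta^2.\tag{12}$$

Next we bound the first two values. By (11), $\Theta_0\ge0$. If $b_0$ attains $m_f$, then $(0,0,b_0,0)$ is balanced and its associated measure is $\mu$. Since $\Psi(\delta,\eta I)\le\Psi(\delta,0)$, Lemma 7(ii) gives
$$\Theta_1-\Theta_0\le\Theta_1\le-\delta m_f+\Gamma^2\delta^2+\frac{Ln\eta}2.$$
By (12) and induction,
$$\Theta_{j+1}-\Theta_j\le-\delta m_f+(2j+1)\Gamma^2\delta^2+\frac{Ln\eta}2 .$$
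Sum this over $1\le j\le N-1$ and add the bound on $\Theta_1$. We obtain
$$\Theta(\lambda)\le-\lambda m_f+\Gamma^2\lambda^2+\frac{NLn\eta}2.$$

For a lower bound, take $b=0$ and restrict the integral defining $\Phi$ to $K$. Lemma 6 then gives $\Theta(\lambda)\ge-\lambda\varepsilon-5p$. Combine the two bounds and let $\eta\to0$ with $N$ fixed:
$$m_f\le\varepsilon+\frac{5p}\lambda+\Gamma^2\lambda.$$
Taking the infimum over $\lambda>0$ finishes the proof. ∎

### 4.3 Conclusion

We first claim that, in every dimension, for every log-concave $X$ with $\Sigma\preceq I$ and every convex $K$ of positive probability,
$$\inf_b\mathbb E\operatorname{dist}(X+b,K)\le\sqrt{C_0\log\frac1{\mathbb P(X\in K)}}.\tag{13}$$

Suppose first that $X$ is regular and $K$ is compact. Let $f$ be the convolution of $\operatorname{dist}(\cdot,K)$ with a smooth probability density supported in $\varepsilon B_2^n$. Then $f$ satisfies the assumptions of §4.2, and $|f-\operatorname{dist}(\cdot,K)|\le\varepsilon$. Apply Lemma 9 and let $\varepsilon\to0$.

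By scaling, the same bound holds for regular $X$ of any covariance, with an extra factor $\|\Sigma\|_{op}^{1/2}$. Under the approximation (5), covariances and probabilities converge, and expectations converge uniformly over $1$-Lipschitz functions. This removes the regularity assumption. For general $K$, intersect its closure with larger and larger balls. This proves (13).

We now prove Theorem 3. We may assume that $\|\Sigma\|_{op}=1$ and that $K$ is closed. Write $\mathbb P(X\in K)=e^{-p}$. Let $\mathbf X=(X_1,\dots,X_N)$ consist of independent copies of $X$. It is log-concave with covariance at most $I$. A bar will denote the average of the $N$ blocks.

Fix $\varepsilon>0$ and consider the closed convex set
$$K_N=\{\mathbf x\in K^N:\ |\bar x-b_K|\le\varepsilon\}.$$
By the law of large numbers, $\mathbb P(\mathbf X\in K_N)\ge\frac12e^{-Np}$ for large $N$.

The function $\mathbf b\mapsto\mathbb E\operatorname{dist}(\mathbf X+\mathbf b,K_N)$ is convex and invariant under permutations of the blocks. So (13), followed by averaging over permutations, provides a vector $\mathbf b=(b,\dots,b)$ with
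$$\mathbb E|\mathbf X+\mathbf b-\mathbf Z|\le\sqrt{C_0(Np+\log2)}+1,$$
where $\mathbf Z$ is the point of $K_N$ nearest to $\mathbf X+\mathbf b$.

Put $w_i=X_i+b-Z_i$. Then
$$X_i-\mathbb EX+b_K-Z_i=(w_i-\bar w)+(\bar X-\mathbb EX)+(b_K-\bar Z).$$
Since $Z_i\in K$ and $\sum_i|w_i-\bar w|^2\le\sum_i|w_i|^2$, it follows that
$$\Big(\frac1N\sum_{i=1}^N\operatorname{dist}(X_i-\mathbb EX+b_K,K)^2\Big)^{1/2}\le\frac{|\mathbf X+\mathbf b-\mathbf Z|}{\sqrt N}+|\bar X-\mathbb EX|+\varepsilon.$$
Take expectations and let $N\to\infty$. The law of large numbers and Fatou's lemma give
$$\big(\mathbb E\operatorname{dist}(X-\mathbb EX+b_K,K)^2\big)^{1/2}\le\sqrt{C_0p}+\varepsilon.$$
Letting $\varepsilon\to0$ proves Theorem 3. ∎

## 5. Proofs of Corollary 4 and Theorem 1

**Proof of Corollary 4.** After a linear change of variables, we may assume $\Sigma=I$. Since $X$ has a density, $\xi=\nabla f(X-b_0)$ exists almost surely. Minimality of $b_0$ and dominated convergence give $\mathbb E\xi=0$.

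Let $K=\{x:f(x-y)\le m-t\}$. We may assume that $\mathbb P(X\in K)=e^{-p}>0$. By Theorem 3, there are a fixed vector $a$ and a random point $Z\in K$ with $\mathbb E|Z-X-a|^2\le C_0p$. By convexity, $\mathbb E\xi=0$ and Cauchy–Schwarz,
$$\begin{aligned}m-t\ge\mathbb Ef(Z-y)&\ge m+\mathbb E\langle\xi,\,Z-y-X+b_0\rangle\\&=m+\mathbb E\langle\xi,\,Z-X-a\rangle\ \ge\ m-\sqrt{C_0vp}.\end{aligned}$$
Hence $p\ge t^2/(C_0v)$. ∎

**Proof of Theorem 1(a).** Apply Corollary 4 with $f=\|\cdot\|$ and $t=(1-r)m$. The gradient of a norm has dual norm $1$, so $v\le\sigma^2$. Thus, for every $y$,
$$\mathbb P(\|X-y\|\le rm)\le\exp\big(-(1-r)^2k/C_0\big).\tag{14}$$
∎

**Proof of Theorem 1(b).** Put
$$c_1=\frac1{4C_0},\qquad k_0=\frac{2\log2}{c_1},\qquad r_0=\min\Big(\frac1{16},\frac1{4k_0}\Big).$$
For $r\ge r_0$ we have $F(r)\le(1-r)^2/(2r_0)$, so (14) gives the result. For $r<r_0$ it suffices to prove the bound $r^{ck}$, since $r\le re^{1-r}$.

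*Case $k\le k_0$.* Choose $\theta$ with $\|\theta\|_*=1$ and $\operatorname{Var}\langle X,\theta\rangle=\sigma^2$. The density of $\langle X,\theta\rangle$ is at most $1/\sigma$ [11]. Therefore
$$\mathbb P(\|X-y\|\le rm)\le2r\sqrt k\le r^{1/2}\le r^{k/(2k_0)}.$$

*Case $k>k_0$.* Let $X'$ be an independent copy of $X$. By (B), the function
$$g(t)=\log\mathbb P(\|X-X'\|\le e^tm)$$
is concave. Since $\mathbb E\|X-X'\|\le2m$, Markov's inequality gives $g(\log4)\ge-\log2$. Conditioning on $X'$ and using (14) gives $g(-\log2)\le-c_1k$. The slope of $g$ between these two points is therefore at least
$$\frac{c_1k-\log2}{\log8}\ge\frac{c_1k}5.$$
By concavity, $g(\log 2r)\le\frac{c_1k}5\log(4r)$. Symmetrizing as in [3], and using $r\le1/16$,
$$\mathbb P(\|X-y\|\le rm)^2\le\mathbb P(\|X-X'\|\le2rm)\le(4r)^{c_1k/5}\le r^{c_1k/10}.$$
This completes the proof. ∎

## References

1. S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies*, AMS, 2014.
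2. K. Balasubramanian, S. Kasiviswanathan, *A dimension-free bound on the Poincaré constant of isotropic log-concave measures*, arXiv:2610.07728.
3. P. Bizeul, *The slicing conjecture via small ball estimates*, arXiv:2501.06854.
4. P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
5. S. Brazitikos, E. Milman, *Thin-shell implies small-ball deviation via Gaussian tilts*, arXiv:2608.20816.
6. L. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000).
7. Y. Chen, B. Klartag, *Digesting the proof of the sharp thin-shell inequality*, arXiv:2607.23307.
8. D. Cordero-Erausquin, *Transport inequalities for log-concave measures, quantitative forms, and applications*, Canad. J. Math. 69 (2017).
9. D. Cordero-Erausquin, A. Figalli, *Regularity of monotone transport maps between unbounded domains*, Discrete Contin. Dyn. Syst. 39 (2019).
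10. M. Fathi, *Stein kernels and moment maps*, Ann. Probab. 47 (2019).
11. M. Fradelizi, *Hyperplane sections of convex bodies in isotropic position*, Beiträge Algebra Geom. 40 (1999).
12. N. Gozlan, *A characterization of dimension free concentration in terms of transportation inequalities*, Ann. Probab. 37 (2009).
13. B. Klartag, J. Lehec, *Affirmative resolution of Bourgain's slicing problem using Guan's bound*, Geom. Funct. Anal. 35 (2025).
14. R. Latała, *On the equivalence between geometric and arithmetic means for log-concave measures*, in Convex Geometric Analysis, MSRI Publ. 34 (1999).
15. R. Latała, K. Oleszkiewicz, *Small ball probability estimates in terms of width*, Studia Math. 169 (2005).
16. B. Letwin, *The KLS constant is $O(\log^{1/4}n)$*, arXiv:2607.24164.
17. E. Milman, *On the role of convexity in isoperimetry, spectral gap and concentration*, Invent. Math. 177 (2009).
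18. OpenAI, *A sharp entropy bound and the simplex inequality for isotropic constants*, preprint, October 2026, github.com/openai/math.
19. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, September 2026, github.com/openai/math.
20. G. Paouris, P. Valettas, *A Gaussian small deviation inequality for convex functions*, Ann. Probab. 46 (2018).
21. C. Saroglou, *More on logarithmic sums of convex bodies*, Mathematika 62 (2016).
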